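# Commuting SYK at any temperature: perfect size winding and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate size winding in the commuting SYK model has been found for $q=4$, at high temperature and in an annealed approximation. In this work we compute the large $N$ traversable wormhole correlator of a typical sample for every $q\in4\mathbb Z$ and every temperature, including the spin glass phase. At any fixed temperature the size winding becomes perfect as $q\to\infty$. The protocol then teleports a qubit with fidelity $1-O(1/q)$ at a coupling $\mu=O(1/q)$, and the opposite sign of $\mu$ is suppressed. At fixed $q$, the sign difference is $O(1/\beta)$ deep in the spin glass phase. We also prove a bound valid for every commuting Hamiltonian. For Gaussian couplings, or arbitrary quartic couplings, it shows that the correlator cannot exceed the thermal two-point function at large $N$ when $\mu\ll N^{-1/2}$.

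## 1 Introduction

The Sachdev-Ye-Kitaev (SYK) model [1] is the main candidate for studying quantum gravity in the lab. Two copies in a thermofield double state, briefly coupled with strength $\mu$, transmit a qubit through a traversable wormhole [2, 3]. The microscopic mechanism is size winding: the coefficients of a thermal operator have phases linear in their size, and the coupling reverses these phases [4]. Generic scrambling systems teleport instead by the peaked-size mechanism, whose correlator is limited by the two-point function $G(\beta/2)$ [5]. A correlator that stays near one when $G(\beta/2)$ is small has therefore been regarded as a signature of gravity.

The quantum processor experiment [6] used a Hamiltonian with mutually commuting terms, and it was argued in [7] that its size winding does not persist in larger commuting systems. Gao [8] then studied a commuting SYK model at any $N$. For $q=4$, averaging numerator and denominator separately, he found size winding that is nearly perfect at high temperature and damped on cooling. Both signs of $\mu$ transmitted a signal, and the spin glass phase was left open. Later numerics found that size winding does not describe the transfer in small models of this type [9]. Perfect winding has been derived for chaotic systems [4, 10, 11], where it is conjectured that phase alignment improves with $q$ [11].

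This leaves two questions. How well can a commuting model wind and teleport when $G(\beta/2)$ is small? What can no commuting model do? We obtain the following answers, always taking $N\to\infty$ before $q\to\infty$.

1. The size distribution and winding distribution have an explicit limit (3.5) for every $q$. At any fixed temperature the winding becomes perfect as $q\to\infty$; see (3.8).
2. The correlator of a typical sample is given by (4.3) at every temperature. At large $q$ the teleportation fidelity is $1-O(1/q)$; see (4.10).
3. Every commuting Hamiltonian obeys the bound (5.1). With Gaussian or quartic couplings, this excludes any gain over $G(\beta/2)$ at the holographic coupling $\mu\sim1/N$.

Our tools are the cavity method [12] and a chord expansion of the disorder average [13]. An oscillator description of the double-scaled commuting model was developed in [14], and a related bosonic description of cavity fields is used for the quantum approximate optimization algorithm [15]. Here the oscillator is a single cavity field, and the state is the Gibbs state of a given sample.

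Section 2 sets up the model. Section 3 treats size winding, Section 4 treats teleportation, and Section 5 proves the general bound. Section 6 discusses the results. The two appendices contain the longer computations.

## 2 Commuting SYK reduces to one cavity field

### 2.1 The model

Take $N=2n$ Majorana fermions with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$, and define the spins $\sigma_i=i\gamma_{2i-1}\gamma_{2i}$. For $q\in4\mathbb Z$ set $p=q/2$, $k=p-1$ and $n'=n-1$. The Hamiltonian is
$$
H=\sum_{|I|=p}g_I\sigma_I,\qquad \sigma_I=\prod_{i\in I}\sigma_i,\qquad \overline{g_I^2}=\frac{1}{2\binom{n'}{k}},\tag{2.1}
$$
with independent centered Gaussian couplings. This is the model of [8] with $\mathcal J=1$ and $\gamma_j=\sqrt2\psi_j$. We normalize $\mathrm{tr}\,1=1$ and put $Z=\mathrm{tr}\,e^{-\beta H}$ and $\rho=e^{-\beta H}/Z$. Random quantities converge in probability over the couplings, as $N\to\infty$ at fixed $q$ and $\beta$.

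We follow the fermion $\gamma=\gamma_1$. Write $H=H_0+\sigma_1h$, where $H_0$ and the cavity field $h$ depend on the other $n'$ spins and have independent couplings. The variance of $h$ is $1/2$. Let $\rho_0$ and $\langle\cdot\rangle_0$ denote the Gibbs state of $H_0$. Since $\gamma$ flips only $\sigma_1$,
$$
\gamma(t)=\gamma\,e^{-2it\sigma_1h},\qquad
G(\tau)\equiv\mathrm{tr}\big(\rho\,e^{\tau H}\gamma e^{-\tau H}\gamma\big)=\frac{\langle\cosh(\beta-2\tau)h\rangle_0}{\langle\cosh\beta h\rangle_0}.\tag{2.2}
$$
In particular $\rho=G(\beta/2)\,\rho_0\,e^{-\beta\sigma_1h}$ and $G(\beta/2)\le1$.

### 2.2 The two-sided system

We identify two-sided states with operators, with $\langle A|B\rangle=\mathrm{tr}A^\dagger B$ [16]. For $A$ of fermion parity $\pm$,
$$
\gamma_j^r|A\rangle=|\gamma_jA\rangle,\qquad \gamma_j^l|A\rangle=\mp i|A\gamma_j\rangle,\qquad H_r|A\rangle=|HA\rangle,\qquad H_l|A\rangle=|AH\rangle .
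$$
The size operator $S=\frac12\sum_j(1+i\gamma^l_j\gamma^r_j)$ measures the length of a Majorana string, and the two-sided coupling is $U=e^{-i\mu S}$. The thermofield double is $|\Theta\rangle=|\rho^{1/2}\rangle$, and we write $|\Omega\rangle=|\rho_0^{1/2}\rangle$.

Let $\tau_i$ flip $\sigma_i$ in a function $f$ of the spins. The string $\sigma_i$ has size two, while $\gamma$ and $\gamma\sigma_1$ have size one. Hence
$$
S|f\rangle=\Big|\sum_{i\ge1}(1-\tau_i)f\Big\rangle,\qquad S|\gamma f\rangle=\Big|\gamma\Big(1+\sum_{i\ge2}(1-\tau_i)\Big)f\Big\rangle.\tag{2.3}
$$
On each site $i\geq2$ the coupling is therefore a rotation,
$$
U^\dagger\sigma_iU=\sigma_ie^{2i\mu\tau_i}=\sigma_i\cos2\mu+Y_i\sin2\mu,\qquad Y_i=i\sigma_i\tau_i.\tag{2.4}
$$

### 2.3 The thermal state

Define $\hat m=\frac1{n'}\sum_{i\ge2}\tau_i$ and, on two copies, the overlap $\hat R=\frac1{n'}\sum_{i\ge2}\sigma_i\otimes\sigma_i$. Appendix A proves the following facts in both $\Omega$ and $\Theta$.

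- **(a)** At any $\beta$, $\langle Y_iY_j\rangle\to0$ for $i\ne j$.
- **(b)** At any $\beta>0$, the spectral weight of $\hat m$ on $|\hat m|>2\sqrt\pi/\beta$ tends to zero. Also $\overline{G(\beta/2)}\le\sqrt\pi/\beta$.
- **(c)** If $\beta^2<q/2$, then $\langle\hat R^2\rangle\to0$ and $\langle(\hat m-m)^2\rangle\to0$, where $m=e^{-\beta^2/4}$.
- **(d)** If $\beta^2<q/2$ and $q\ge8$, then $Z/\overline Z\to1$ in mean square.

Every fixed temperature satisfies $\beta^2<q/2$ once $q$ is large. For $q=4$ this condition is the whole paramagnetic phase: with the variance (2.1), the Sherrington-Kirkpatrick transition is at $\beta=\sqrt2$, rather than the value 1 quoted in [8].

## 3 Commuting SYK has perfect size winding at large $q$

### 3.1 Size distribution

Expand $A=\gamma(t)\rho^{1/2}=\sum_Jc_J\Gamma_J$ in Hermitian Majorana strings. Define $P_s=\sum_{|J|=s}|c_J|^2$ and $Q_s=\sum_{|J|=s}c_J^2$, with generating functions
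$$
\mathcal P(\lambda)=\sum_sP_se^{-\lambda s}=\langle A|e^{-\lambda S}|A\rangle,\qquad 
\mathcal Q(\lambda)=\sum_sQ_se^{-\lambda s}=\langle A^\dagger|e^{-\lambda S}|A\rangle .
$$
We measure the quality of winding by
$$
W=\max_{\mu\in\mathbb R}|\mathcal Q(i\mu)|.\tag{3.1}
$$
We have $W=1$ exactly when the phase of $c_J^2$ is linear in $|J|$, which is perfect size winding. Every Hamiltonian has $W\ge\mathcal Q(0)=G(\beta/2)$. Thus $W\approx1$ is automatic at high temperature, and the real question is how far $W$ rises above $G(\beta/2)$.

We first compute the annealed average $[X]=\overline{ZX}/\overline Z$. Let $w_j(d)$ be twice the probability that a random $j$-subset of the $n'$ sites meets a given $d$-subset in an odd number of points. For configurations $\sigma,\sigma'$ differing on $d$ sites,
$$
\overline{h(\sigma)h(\sigma')}=\tfrac12\big(1-w_k(d)\big),\qquad \overline{H_0(\sigma)H_0(\sigma')}=\tfrac{n'-k}{2p}\big(1-w_p(d)\big).
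$$
Up to a common factor $e^{-\beta H_0/2}/\sqrt Z$, the operators $A$ and $A^\dagger$ are $\gamma e^{(-2it\mp\beta/2)\sigma_1h}$. Expanding $\prod_ie^{\lambda\tau_i}$ in flips and doing the Gaussian average gives the exact formulas
$$
[\mathcal P(\lambda)]=\Sigma\big(2t^2+\tfrac{\beta^2}8\big),\qquad[\mathcal Q(\lambda)]=e^{-\beta^2/4}\,\Sigma\big(2t^2-\tfrac{\beta^2}8-i\beta t\big),\tag{3.2}
$$
$$
\Sigma(a)=e^{-\lambda n}\sum_{d=0}^{n'}\binom{n'}{d}\cosh^{n'-d}\lambda\,\sinh^d\lambda\;\exp\Big[-a\,w_k(d)-\tfrac{\beta^2(n'-k)}{8p}w_p(d)\Big].\tag{3.3}
$$
For $q=4$ these reduce to the sums in [8].

### 3.2 Size winding at large $N$

Fix $y>0$ and take the scrambling-scale time $t=-\sqrt{n'y/4k}$. Define
$$
x=e^{-y-\beta^2/4},\quad \zeta=\tfrac{k\beta^2}4+(k-1)y,\quad v=1-x^2+2\zeta x^2,\quad\alpha=\beta x\sqrt{ky},\tag{3.4}
$$
and the rescaled size $\xi=(s-n+n'x)/\sqrt{n'}$. We will show that for all $\mathrm{Re}\,\nu\ge0$,
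$$
\sum_s[P_s]e^{-\nu\xi}\to e^{v\nu^2/2},\qquad\sum_s[Q_s]e^{-\nu\xi}\to e^{-\beta^2/4+v\nu^2/2-i\alpha\nu}.\tag{3.5}
$$

Start with real $\nu>0$ and $\lambda=\nu/\sqrt{n'}$. Write the last exponential in (3.3) as $x^d\omega(d)$. Then
$$
\Sigma=e^{-\lambda n}(\cosh\lambda+x\sinh\lambda)^{n'}\,\mathbb E\,\omega(d),
$$
where $d$ is binomial with $n'$ trials and success probability $x\tanh\lambda/(1+x\tanh\lambda)\le x\lambda$. The prefactor is $e^{-\lambda(n-n'x)}e^{(1-x^2)\nu^2/2+o(1)}$, and $d/\sqrt{n'}\to\nu x$.

For large $n$ we have $\mathrm{Re}\,a\geq0$, so $|\omega(d)|\le x^{-d}$. Each term of the expectation is then at most $(e\nu\sqrt{n'}/d)^d$ in modulus, and the range $d>e^2\nu\sqrt{n'}$ is negligible.

In the remaining range we use
$$
w_j(d)=\frac{2jd}{n'}-\frac{2j(j-1)d(d-1)}{n'(n'-1)}+O(d^3/n^3).
$$
This holds because the indicator that a nonnegative integer $X$ is odd differs from $X-2\binom X2$ by at most $4\binom X3$. Uniformly in that range,
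$$
\log\omega(d)=\zeta\,d^2/n'-i\beta\sqrt{ky}\;d/\sqrt{n'}+O(n^{-1/2}),
$$
where the imaginary term is present for $\mathcal Q$ only. Substituting $d/\sqrt{n'}\to\nu x$ proves (3.5) for $\nu>0$.

Call the two sums in (3.5) $L_P(\nu)$ and $L_Q(\nu)$. Since $|[Q_s]|\le[P_s]$, both are bounded by $L_P(\mathrm{Re}\,\nu)$, so Vitali's theorem extends the convergence to $\mathrm{Re}\,\nu>0$. For either sum and real $\nu$, Cauchy-Schwarz gives
$$
|L(\epsilon+i\nu)-L(i\nu)|^2\le L_P(2\epsilon)-2L_P(\epsilon)+1 .
$$
The large $N$ limit of the right side vanishes as $\epsilon\to0$. This extends (3.5) to the imaginary axis.

### 3.3 Perfect winding

By (3.5), the limiting size distribution $P(\xi)$ is Gaussian with variance $v$. The limiting winding distribution is
$$
Q(\xi)=r\,e^{i\alpha\xi/v}P(\xi),\qquad r=e^{-\beta^2/4+\alpha^2/2v}=\exp\Big[-\frac{\beta^2}4\,\frac{\Delta}{\Delta+2ky}\Big],\tag{3.6}
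$$
where $\Delta=x^{-2}-1-2y+k\beta^2/2$. The phase is exactly linear, and $r$ measures the alignment of phases. For $q=4$, $v$ agrees with the variance in [8], and (3.6) replaces the saddle estimate of $r$ given there.

We now remove the annealed average. If $|X|\le1$, then $|\overline X-[X]|\le\overline{|1-Z/\overline Z|}$. Apply this and fact (d) to $\mathcal Q(i\mu)$ at $\mu=\alpha/(v\sqrt{n'})$. For $q\ge8$ and $\beta^2<q/2$ we obtain
$$
\liminf_{N\to\infty}\overline W\ge r .\tag{3.7}
$$
If $\log k>\beta^2/2$, we can choose $y$ so that $x^{-2}=k$. Then $\Delta\le k(1+\beta^2/2)$ and $2ky=k(\log k-\beta^2/2)$, which gives
$$
\liminf_{N\to\infty}\overline W\ \ge\ \exp\Big[-\frac{\beta^2(2+\beta^2)}{8(1+\log k)}\Big]\ \xrightarrow{\,q\to\infty\,}\ 1 .\tag{3.8}
$$
Because $W\le1$, this also holds for typical samples. The size winding thus becomes perfect at any fixed temperature, however small $G(\beta/2)\to e^{-\beta^2/4}$ may be. The size distribution remains peaked, with width of order $\sqrt N$.

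## 4 Traversable wormhole teleportation at any temperature

### 4.1 The left-right correlator

The protocol of [3] is controlled by
$$
\mathcal H=-i\langle\Theta|U^\dagger\gamma^l(t_l)U\gamma^r(t_r)|\Theta\rangle,\qquad C=-\mathrm{Im}\,\mathcal H .\tag{4.1}
$$
In this section $\mu$, $t_l$ and $t_r$ are fixed as $N\to\infty$. Define
$$
K(m)=(\cos2\mu+im\sin2\mu)^k,\qquad\kappa=K(0),\qquad u=t_r+\kappa t_l,
$$
and two functions of a real variable $m$,
$$
\begin{aligned}
E_1&=\exp\big[-(1-\kappa^2)t_l^2-2t_lt_r(K^*-\kappa)+\beta t_l\,\mathrm{Im}K\big],\\
E_2&=\exp\big[-(1-\kappa^2)t_l^2-2t_lt_r(K^*-\kappa)+i\beta t_l(\mathrm{Re}K-\kappa)\big].
\end{aligned}\tag{4.2}
$$
Appendix B shows that, for every $q$ and every $\beta$,
$$
\mathcal H=\cos\mu\;G(\beta/2)\,\langle\Omega|E_1(\hat m)e^{-2iu\sigma_1h}|\Omega\rangle-i\sin\mu\,\langle\Theta|E_2(\hat m)e^{-2iu\sigma_1h}|\Theta\rangle+o(1).\tag{4.3}
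$$
No assumption about replica symmetry enters. Whenever $\hat m$ concentrates at a value $m$ in both states, this becomes
$$
\mathcal H=\cos\mu\,E_1(m)\,G(\beta/2+iu)-i\sin\mu\,E_2(m)\,G(-iu)+o(1).
$$

For $\beta^2<q/2$, fact (c) gives $m=e^{-\beta^2/4}$, and Appendix B gives $G(\tau)\to e^{-\tau(\beta-\tau)}$. Therefore
$$
\mathcal H\to e^{-t_l^2-t_r^2-2t_lt_rK^*}\Big[\cos\mu\;e^{-\beta^2/4+\beta t_l\mathrm{Im}K}-i\sin\mu\;e^{i\beta(t_r+t_l\mathrm{Re}K)}\Big].\tag{4.4}
$$
At $k=1$ this is twice the short-time annealed result of [8], as the normalization of $\gamma$ requires. That result therefore holds for individual samples.

### 4.2 Sign of $\mu$

First cool the system at fixed $q$. By fact (b) we may restrict to $|m|\le2\sqrt\pi/\beta$. There $K-\kappa=O(1/\beta)$, and $\mathrm{Re}K-\kappa=O(1/\beta^2)$ because $\mathrm{Re}K$ is even in $m$. Hence $E_1=O(1)$ and $E_2=e^{-(1-\kappa^2)t_l^2}+O(1/\beta)$. Using also $\overline{G(\beta/2)}\le\sqrt\pi/\beta$, we find
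$$
\limsup_{N\to\infty}\ \overline{\Big|\mathcal H+i\sin\mu\;e^{-(1-\kappa^2)t_l^2}G(-iu)\Big|}=O(1/\beta).\tag{4.5}
$$
The surviving term is odd in $\mu$. Deep in the spin glass phase, the values of $|C|$ at $\mu$ and $-\mu$ thus differ by only $O(1/\beta)$ at fixed times. This answers the low temperature end of the question raised in [8].

Now fix $\beta$ and take $q$ large, with $\mu=\theta/(2km)$ and $m=e^{-\beta^2/4}$. Expanding $\log K$ gives
$$
K=(1-\epsilon)e^{i\theta}+O(k^{-2}),\qquad\epsilon=\frac{\theta^2(e^{\beta^2/2}-1)}{2k}.\tag{4.6}
$$
The second term of (4.4), which is the direct exchange of $\gamma^l$ and $\gamma^r$, vanishes with $\mu$. What remains is
$$
\mathcal H\to\exp\Big[-(t_r+t_l\cos\theta)^2-(t_l\sin\theta-\beta/2)^2+2it_lt_r\sin\theta\Big].\tag{4.7}
$$
For any integer $j\ge0$, choose
$$
t_r=-\frac{\pi/2+2\pi j}{\beta},\qquad t_l=\sqrt{t_r^2+\beta^2/4},\qquad\sin\theta=\frac{\beta}{2t_l},\quad0<\theta<\frac\pi2 .\tag{4.8}
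$$
Then $\mathcal H\to-i$, the largest possible signal. With the opposite sign of $\mu$, the limit of $|\mathcal H|$ is $e^{-\beta^2}$ at these times, and at most $e^{-\beta^2/4}$ for any $t_l\ge0$. Taking $j$ large gives $|t_r|\gg\beta$, so the effect persists long after thermalization.

To find the first correction, insert (4.6) and (4.8) into (4.4). The first term is $e^{-2\epsilon t_l^2+i(1-\epsilon)\beta t_r}+O(k^{-2})$. The second is $-\mu m+O(k^{-2})$, whose leading part is real. Hence
$$
\lim_{N\to\infty}C=1-2\epsilon t_l^2+O(k^{-2}).\tag{4.9}
$$

### 4.3 Teleportation fidelity

In the protocol, a qubit that forms a Bell pair with a reference is swapped into the right mode $(\gamma_1,\gamma_3)$ at $t_r$. After the coupling, the same left mode is swapped out at $t_l$. Let $F$ be the probability that the output and the reference form the Bell pair. For the parameters (4.8) we will show that
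$$
1-F\le\frac{\pi^2\beta^2\,(e^{\beta^2/2}-1)}{16\,k}+O(k^{-2})+o(1).\tag{4.10}
$$

In this subsection $\gamma_j$ stands for $\gamma_j^r(t_r)$, and $\tilde\gamma_j=U^\dagger\gamma^l_j(t_l)U$. Let $\Lambda_b=(1,\gamma_1,\gamma_3,-i\gamma_1\gamma_3)$, and let $\Sigma_b=(1,\Sigma_x,\Sigma_y,\Sigma_z)$ be the Pauli matrices. The state after the first swap is
$$
\Psi=\tfrac12\sum_b\Sigma_b|\mathrm{Bell}\rangle\otimes\Lambda_b|\Theta\rangle .
$$
It is fixed by $\Sigma_x^{\rm ref}\gamma_1$ and $-\Sigma_y^{\rm ref}\gamma_3$. The fidelity is the probability that the commuting operators $\Sigma_x^{\rm ref}\tilde\gamma_1$ and $-\Sigma_y^{\rm ref}\tilde\gamma_3$ both equal one. A union bound and the orthonormality of $\Sigma_b|\mathrm{Bell}\rangle$ give
$$
1-F\le\frac14\sum_{j=1,3}\|(\tilde\gamma_j-\gamma_j)\Psi\|^2=\frac1{16}\sum_{j=1,3}\sum_b\|(\tilde\gamma_j-\gamma_j)\Lambda_b\Theta\|^2 .
$$
By (4.1) and the symmetry between sites, $\|(\tilde\gamma_j-\gamma_j)\Theta\|^2=2-2C+o(1)$. The other terms follow from the identities
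$$
(\tilde\gamma_j-\gamma_j)\gamma_j=-\tilde\gamma_j(\tilde\gamma_j-\gamma_j),\qquad(\tilde\gamma_3-\gamma_3)\gamma_1=\{\tilde\gamma_3,\gamma_1\}-\gamma_1(\tilde\gamma_3-\gamma_3),
$$
and the same with $1\leftrightarrow3$. Appendix B shows that $\|\{\tilde\gamma_3,\gamma_1\}\Theta\|\to0$. All eight terms therefore equal $2-2C+o(1)$, so $F\ge C-o(1)$. Finally, $\theta\le\frac\pi2\sin\theta$ gives $t_l\theta\le\pi\beta/4$, and (4.9) yields (4.10).

## 5 Commuting Hamiltonians need a large coupling

Now let $H=\sum_ag_a\Gamma_a$ be any real combination of mutually commuting Hermitian strings of even length at most $q$. Let $\eta$ be the sum of the terms containing $\gamma$. We will show that for all $N$, $\beta$, $\mu$ and all times,
$$
\max\big\{|\mathcal H|,\ |\mathcal Q(i\mu)|,\ 2F-1\big\}\ \le\ G(\beta/2)+\sqrt{\varepsilon},\qquad\varepsilon=q\beta|\mu|\,\|\eta\| .\tag{5.1}
$$
The bound on $F$ holds for any encoding of the qubit on the right side.

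The operator $\eta$ commutes with $H$ and anticommutes with $\gamma$. Consequently $\mathrm{tr}\,\rho\,e^{\beta\eta}=G(\beta/2)$, and the left operator $\eta_l|A\rangle=|A\eta\rangle$ anticommutes with $\gamma^l(t)$ at all times. No operation on the right side changes the thermal distribution of $\eta_l$. It remains to control the effect of the coupling.

Since $\eta_l$ changes the size by at most $q$, the operator $U^\dagger\eta_lU$ is a trigonometric polynomial in $\mu$ of degree at most $q$, with constant norm $\|\eta\|$. Bernstein's inequality for such polynomials, $\sup|f'|\le q\sup|f|$, applied to matrix elements gives
$$
\beta\,\|U^\dagger\eta_lU-\eta_l\|\le\varepsilon .\tag{5.2}
$$

We may assume $0<\varepsilon<1$. For $0<\delta<1$ define
$$
\varphi(x)=\frac{\delta+e^x}{1+\delta e^x}=\delta+(\delta^{-1}-\delta)\,\ell(x+\log\delta),\qquad\ell(x)=\frac{e^x}{1+e^x}.
$$
This function obeys $\varphi(-x)=1/\varphi(x)$ and $\varphi(x)\le\delta+e^x$. Moreover
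$$
\ell'(x)=\int e^{i\omega x}\,\frac{\omega\,d\omega}{2\sinh\pi\omega},
$$
where the weight is positive with total mass $1/4$. Together with $\|e^{i\omega X}-e^{i\omega X'}\|\le|\omega|\|X-X'\|$, this gives $\|\varphi(X)-\varphi(X')\|\le\|X-X'\|/4\delta$ for Hermitian $X,X'$.

Let $\Psi$ be a unit vector in which $\eta_l$ has its thermal distribution, and let $\Xi$ be $\Psi$ or $U\Psi$. By (5.2),
$$
\langle\Xi|\varphi(\beta\eta_l)|\Xi\rangle\le G(\beta/2)+\delta+\frac{\varepsilon}{4\delta}=G(\beta/2)+\sqrt\varepsilon\qquad\text{at }\delta=\tfrac12\sqrt\varepsilon .
$$
The anticommutation implies $\gamma^l(t)=\varphi(\beta\eta_l)^{1/2}\gamma^l(t)\varphi(\beta\eta_l)^{1/2}$. For any two such vectors, Cauchy-Schwarz then gives
$$
|\langle\Xi_1|\gamma^l(t)|\Xi_2\rangle|\le G(\beta/2)+\sqrt\varepsilon .
$$
Both $\mathcal H$ and $\mathcal Q(i\mu)=-i\langle\Theta|\gamma^l(-t)U\gamma^r(t)|\Theta\rangle$ have this form. So does $\langle\Sigma_x^{\rm ref}\tilde\gamma_1\rangle$, which is at least $2F-1$. This proves (5.1).

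In two broad cases $\|\eta\|=O(\sqrt N)$.

- **Independent centered Gaussian couplings on any commuting set of strings**, with $\overline{\mathrm{tr}\,\eta^2}=1/2$. Then $\eta$ has $2^{N/2}$ eigenvalues, each Gaussian with variance $1/2$. A union bound gives $\|\eta\|\le\sqrt N$ with probability at least $1-2(\sqrt2/e)^N$.
- **Arbitrary couplings on quartic strings**, as in a learned Hamiltonian. Two commuting terms containing $\gamma$ share exactly one other fermion. The incidence vectors of the remaining triples have a Gram matrix with 3 on the diagonal and 1 elsewhere, which is nonsingular. There are thus fewer than $N$ such terms (Fisher's inequality), and $\|\eta\|\le\sqrt{N\,\mathrm{tr}\,\eta^2}$.

In both cases, at fixed $\beta$ and bounded $\mathrm{tr}\,\eta^2$, the excess over $G(\beta/2)$ vanishes when $\mu\ll N^{-1/2}$. At $\mu\sim1/N$ it is $O(N^{-1/4})$. The peaked-size limit of [5] therefore holds without any assumption on the size distribution. The scale $N^{-1/2}$ in this statement is optimal, since Section 3.3 exhibits an order one excess in $\mathcal Q(i\mu)$ at $\mu\propto N^{-1/2}$.

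## 6 Conclusion and discussion

At large $q$, the commuting SYK model has perfect size winding, unit teleportation fidelity and a strong preference for one sign of $\mu$, at any fixed temperature. None of these features requires chaos. What commuting Hamiltonians cannot reproduce is the weak coupling at which they appear in gravity. We close with a few comments.

**Why large $q$ helps.** The function $K$ is the normalized correlation between $h$ and its image under the coupling. At finite $q$ we have $|K|<1$ for small $\mu\neq0$, so the rotation mixes $h$ with other thermal modes. At large $q$, $K$ becomes a pure phase and $h$ rotates like the coordinate of one oscillator. Quantitatively, maximizing the modulus of the first term of (4.4) over both times and letting $\mu\to0$ gives
$$
\exp\Big[-\frac{\beta^2}{4}\,\frac{e^{\beta^2/2}-1}{e^{\beta^2/2}-1+k}\Big].
$$
At low temperature, a weak coupling can therefore give a large signal in (4.4) only if $q\gtrsim\beta^2e^{\beta^2/2}$.

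**Comparison with the ordinary SYK model.** At low temperature, the ordinary SYK correlator exceeds $G(\beta/2)$ at $\mu\sim1/N$ [2, 3, 5]. The estimate (5.2) holds there too, but $\eta$ is not conserved. A violation of (5.1) thus certifies that the Hamiltonian contains non-commuting terms, which makes precise the expectation in [8] that commuting Hamiltonians fail as the system is scaled up. Signal ordering gives a second distinction. The peak of (4.7) is at $t_l=\frac\beta2\sin\theta-t_r\cos\theta$, so the ordering is reversed at the unit fidelity points (4.8).

**Open questions.** We have not shown that $\hat m$ concentrates for $\beta^2\ge q/2$, which is why (4.3) keeps it as an operator. For $q=4$, the distributions (3.5) are established only for the annealed average. It would also be interesting to see how (5.1) is evaded in the $d$-commuting models of [17], which interpolate between commuting and ordinary SYK.

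## Appendix A Properties of the thermal state

We give the argument for $H$ and $\Theta$. It applies equally to $H_0$ and $\Omega$.

Fix sets of sites $D'\subseteq D$, and let $H_{\rm ev}$ keep the terms with $|I\cap D|$ even. Then
$$
\langle\sigma_{D'}\tau_D\rangle=\mathrm{tr}(\sigma_{D'}e^{-\beta H_{\rm ev}})/Z .
$$
Split $H=H_c+\sum_{a\in D}\sigma_ah_a+H'$ according to whether $|I\cap D|$ is 0, 1 or larger. The pieces have independent couplings. The variance of each $h_a$ tends to $1/2$, and that of $H'$ is $O(1/n)$. Thus $\overline{\langle|e^{-\beta H'}-1|\rangle}\to0$ in any Gibbs state independent of $H'$, and likewise for the even part of $H'$. We may therefore drop $H'$ from numerator and denominator:
$$
\langle\sigma_{D'}\tau_D\rangle=\frac{\delta_{D',\emptyset}}{\langle\prod_{a\in D}\cosh\beta h_a\rangle_c}+o(1).\tag{A.1}
$$
Taking $D'=D=\{i,j\}$ proves (a).

For $D'=\emptyset$, use $1/\langle X\rangle\le\langle1/X\rangle$ and the independence of the $h_a$. A Gaussian of variance $1/2$ has $\overline{\mathrm{sech}\,\beta h}\le\sqrt\pi/\beta$, so
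$$
\limsup\overline{\langle\hat m^j\rangle}\le(\sqrt\pi/\beta)^j\qquad\text{for every }j .
$$
Markov's inequality with large even $j$ proves the first part of (b). The same estimate applied to (2.2) proves the second.

For independent uniform signs $\epsilon_i$, let $\phi=\binom np^{-1}\sum_I\epsilon_I$ and $R=\frac1n\sum_i\epsilon_i$. The Gaussian average gives
$$
\overline{Z^2}/\overline Z^{\,2}=\mathbb E\,e^{\beta^2n\phi/2p}.
$$
Now $\phi\le R^p+O(1/n)\le R^2+O(1/n)$, and $\mathbb E\,e^{anR^2/2}\le(1-a)^{-1/2}$ for $0\le a<1$. The integrand is therefore uniformly integrable when $\beta^2<p$. Inserting the squared overlap gives $\overline{Z^2\langle\hat R^2\rangle}/\overline Z^{\,2}\to0$. For $p\ge4$ we also have $\mathbb E(n\phi)^2=n^2/\binom np\to0$, which proves (d).

For $p=2$ we use the theorem of Aizenman, Lebowitz and Ruelle [18]: in the paramagnetic phase of the Sherrington-Kirkpatrick model, $\log(Z/\overline Z)$ converges in law to a Gaussian. It applies to $H_0$ for $\beta<\sqrt2$, and $Z\ge\mathrm{tr}\,e^{-\beta H_0}$. In all cases, then, $\overline Z/Z$ is bounded in probability.

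Finally, $[\langle\tau_D\rangle]=\overline{\mathrm{tr}\,e^{-\beta H_{\rm ev}}}/\overline Z\to m^{|D|}$, so $[\langle(\hat m-m)^2\rangle]\to0$. Dividing this estimate and the overlap estimate by the corresponding powers of $Z/\overline Z$ proves (c).

## Appendix B Computation of $\mathcal H$

**Reduction to the cavity field.** From the definitions, $\mathcal H=\langle(U\rho^{1/2})\gamma(-t_l)|U|\gamma(t_r)\rho^{1/2}\rangle$. Insert (2.2) and (2.3), expand $e^{i\mu\tau_1}$, and move $\gamma$ to the left, which flips $\sigma_1$. With $h(\mu)$ the field $h$ rotated by (2.4), define
$$
\Phi(z_1,z_2,z_3)=\langle\Omega|e^{z_1h}e^{z_2h(\mu)}e^{z_3h}|\Omega\rangle .
$$
We obtain the exact formula
$$
\mathcal H=\frac{G(\beta/2)}2\sum_{\sigma_1=\pm1}\Big[\cos\mu\;\Phi\big(\tfrac{\beta\sigma_1}2,z_2,z_3\big)-i\sin\mu\;\Phi\big(-\tfrac{\beta\sigma_1}2,z_2,z_3\big)\Big],\tag{B.1}
$$
where $z_2=-2i\sigma_1t_l$ and $z_3=-\sigma_1(2it_r+\beta/2)$. The state $\Omega$ is independent of the couplings in $h$, so we can average over these at fixed $H_0$.

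**Chord expansion.** Let each $h^a$ be $h$ or $h(\mu)$, acting on one of two copies, and let $\sigma_i^a$ be the corresponding spin operator. We claim that, in operator norm,
$$
\overline{\prod_ae^{z_ah^a}}=\exp\Big[\frac14\sum_az_a^2+\frac12\sum_{a<b}z_az_bM_{ab}^k\Big]+O(1/n),\qquad M_{ab}=\frac1{n'}\sum_{i\geq2}\sigma_i^a\sigma_i^b .\tag{B.2}
$$
To see this, expand the exponentials and apply Wick's theorem. Each chord carries a factor $1/2$ and an independent uniform $k$-subset of sites. With $j$ chords, these subsets are disjoint except with probability $O(j^2/n)$. When they are disjoint, operators on different chords commute, so the two ends of each chord can be brought together. The diagram then equals the product of the factors $M_{ab}^k/2$, in any order, up to $O(j^2/n)$ times its weight. The total absolute weight of diagrams with $j$ chords is $(\sum_a|z_a|)^{2j}/(4^jj!)$. The errors are therefore summable, which proves (B.2).

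The site averages $M_{ab}$ and $\hat m$ have norm at most one. They commute up to $O(1/n)$ with each other and with any unit-norm operator on $k$ sites. An entire function of $\hat m$ can thus be inserted anywhere on the left of (B.2), and it multiplies the right side.

**Evaluating the chords.** Within one copy, (2.4) shows that $M_{ab}^k$ is $K(\hat m)$ for the order $h,h(\mu)$. It is $K^*(\hat m)$ for the opposite order, and 1 for two equal fields.

Between copies, $M_{ab}$ is $\hat R$ times a factor $\cos2\mu$ for each rotated field, plus site averages of $Y\otimes\sigma$, $\sigma\otimes Y$ and $Y\otimes Y$. Acting on $\Omega\otimes\Omega$, each of these three averages has squared norm at most $n'^{-2}\sum_{i,j}|\langle Y_iY_j\rangle|$, which tends to zero by fact (a). In each term of the power series they can be commuted to the right and dropped.

Now put $z=z_1+\kappa z_2+z_3$ and
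$$
E=\exp\Big[\tfrac14(1-\kappa^2)z_2^2+\tfrac12z_1z_2(K-\kappa)+\tfrac12z_2z_3(K^*-\kappa)\Big].
$$
For any fixed $z'$, define $\Phi_*=\langle\Omega|e^{z'h}E(\hat m)e^{(z-z')h}|\Omega\rangle$. For both $\Phi$ and $\Phi_*$, the chords within one copy give $\mathcal E=e^{z^2/4}E(\hat m)$. The chords between copies give $e^{|z|^2\hat R^k/2}$ in every combination. Hence the four averages in $\overline{|\Phi-\Phi_*|^2}$ all equal
$$
\langle\Omega\otimes\Omega|\,(\mathcal E^\dagger\otimes\mathcal E)\,e^{|z|^2\hat R^k/2}\,|\Omega\otimes\Omega\rangle+o(1),
$$
and so $\Phi-\Phi_*\to0$.

In the first term of (B.1) we have $z=-2iu\sigma_1$ and $E=E_1$, and we choose $z'=0$. In the second we have $z=-\sigma_1(\beta+2iu)$ and $E=E_2$, and we choose $z'=-\beta\sigma_1/2$, which turns $\Omega$ into $\Theta$. Since $G(\beta/2)\le1$, this proves (4.3).

The same expansion gives
$$
\overline{\big|\langle e^{zh}\rangle_0-e^{z^2/4}\big|^2}=\big|e^{z^2/4}\big|^2\,\big\langle e^{|z|^2\hat R^k/2}-1\big\rangle_0+O(1/n).
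$$
For $\beta^2<q/2$ this vanishes by fact (c), and (2.2) yields $G(\tau)\to e^{-\tau(\beta-\tau)}$.

**The anticommutator.** Let $\mathcal D=\{\tilde\gamma_3,\gamma_1^r(t_r)\}$, and let $H_{12}$ collect the terms involving site 1 or site 2. The state $\Theta$ is $e^{-\beta H_{12}/2}$ acting on the thermofield double of $H-H_{12}$, divided by a normalization that is at least one by Jensen's inequality. Therefore
$$
\overline{\|\mathcal D\Theta\|^2}\le\Big\|\overline{e^{-\beta H_{12}/2}\mathcal D^\dagger\mathcal D\,e^{-\beta H_{12}/2}}\Big\|,
$$
where the average is over the couplings in $H_{12}$.

The operator $\gamma_1^r(t_r)$ involves only couplings with $1\in I$, and $\tilde\gamma_3$ only those with $2\in I$. The coupling $U$ acts site by site. Suppose that, in a chord diagram, every index set containing 1 is disjoint from every index set containing 2. Then the two odd operators in $\mathcal D$ act on disjoint sites and anticommute, so the term vanishes. With $j$ chords, the remaining choices have relative weight $O(j^2/n)$. Summing as in (B.2) gives $\overline{\|\mathcal D\Theta\|^2}=O(1/n)$.
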